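\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{MIRROR SYMMETRY FOR QUADRICS VIA A DOUBLE COVER}
\author{Claude}
\date{Autonomous unpublished manuscript}

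\begin{abstract}
We give a short proof of X.~Hu's theorem that the quantum cohomology of a smooth quadric and its mirror Landau-Ginzburg model define isomorphic Frobenius manifolds. We show that the mirror is a double cover of affine space, and that the potential is pulled back from a polynomial of degree two. The primitive class then corresponds to a Gaussian integral, and the Gauss-Manin connection follows from integration by parts, with no compactification. Finally, we pass from small to big quantum cohomology by one commutator identity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The genus 0 Gromov-Witten invariants of a Fano manifold define a Frobenius manifold, the \emph{A-model}. Mirror symmetry asks for a function on an algebraic variety, a Landau-Ginzburg model, whose oscillatory integrals define an isomorphic Frobenius manifold, the \emph{B-model}. Barannikov \cite{Bar00} established this for projective spaces.

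For a smooth quadric $Q^n\subset\mathbb{P}^{n+1}$, Givental's mirror \cite{Giv96} has too few critical points and must be enlarged. Gorbounov and Smirnov \cite{GS15} studied an enlargement for odd $n$. Pech, Rietsch and Williams \cite{PRW16} embedded the small quantum $D$-module of $Q^n$ in the Gauss-Manin system of a Lie-theoretic mirror, and Lam and Templier \cite{LT24} proved that the two are isomorphic. Hu \cite{Hu22} obtained an isomorphism of Frobenius manifolds. More recently Hinault, Li, Yu, Zhang and Zhang \cite{HLYZZ25}, building on work of Chow \cite{Cho23}, proved a mirror theorem for the big quantum $D$-modules of all flag varieties. Their theorem does not compare the pairings.

Hu's model is $Z^n=\{z_1\cdots z_n\neq1\}\subset\C^n$, with
\begin{equation*}
W_0(z,q)=\frac{qz_1^2z_n}{z_1\cdots z_n-1}+z_2+\sum_{i=2}^{n-1}z_iz_{i+1},\qquad
\Omega=\frac{dz_1\cdots dz_n}{z_1\cdots z_n-1}.
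\end{equation*}
Let $\mathrm{FM}_B(Z^n,W_0)$ be the formal Frobenius manifold given by Barannikov's construction, with the unfolding and the opposite space chosen in \cite{Hu22}. We recall these choices in Sections \ref{sec:unfolding} and \ref{sec:opposite}. Let $\mathrm{FM}_A(Q^n)$ be the big quantum cohomology of $Q^n$. Both are based at $q=1$. We give a new proof of the main theorem of \cite{Hu22}.

\begin{theorem}[= Theorem \ref{thm-main}]
For every $n\geq2$, the formal Frobenius manifolds $\mathrm{FM}_A(Q^n)$ and $\mathrm{FM}_B(Z^n,W_0)$ are isomorphic, compatibly with their units and Euler fields.
\end{theorem}

The proof rests on a change of variables. At $q=1$ the model becomes
\begin{equation*}
s^2=a_n(a_1^2\cdots a_{n-1}^2a_n-4),\qquad
W_0=a_1+a_1a_2+\dots+a_{n-1}a_n,\qquad
\Omega=\pm\frac{da_1\cdots da_n}{s}.
\end{equation*}
So $Z^n$ is a double cover of $\C^n$, and $W_0$ is a quadratic polynomial on the base. For even $n$ the primitive class corresponds to $s\Omega=\pm da_1\cdots da_n$, whose periods are Gaussian integrals. This replaces the hardest part of \cite{Hu22}, where the broad periods are found from a monodromy analysis, the irreducibility of a hypergeometric operator, and a Picard-Fuchs equation of order $n+2$.

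Two other parts of the original proof are also replaced. The rank of the twisted de Rham cohomology is bounded by an induction on monomials, so the Przyjalkowski-Shramov resolution is not needed. The inductions on narrow and broad correlators give way to a short argument that works at any semisimple point. Both parities of $n$ are treated together.

From \cite{Hu22} we take only definitions. The results we quote are the small quantum cohomology ring of $Q^n$, general facts about oscillatory integrals, and Barannikov's construction. They are stated in Sections \ref{sec:milnor} and \ref{sec:preparations}.

Several ideas below are not new. The forms $y_1\cdots y_k\Omega$ and the computation of their derivatives follow \cite{GS15} and \cite[\S5.1]{Hu22}; see also \cite{Dou14}. Critical points of mirrors of quadrics are computed in \cite{PRW16,Hu22}, and the Hessians for even $n$ in \cite{Hu22}. The orthogonality argument in Proposition \ref{prop-pairing} is the usual one for asymptotic flat sections of Dubrovin's connection. Reconstruction from one semisimple point is due to Dubrovin \cite{Dub99} when the Euler multiplication has distinct eigenvalues, and is known in general by \cite[Theorem 1]{Tel12} and \cite{CDG20,Cot21}. Our direct proof of it borrows the block diagonal projection from the standard recursion for the $R$-matrix. We do not know an earlier source for the double cover or for its use in Proposition \ref{prop-span}.

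Section \ref{sec:cover} introduces the double cover. Section \ref{sec:critical} treats the critical points and the unfolding, and Section \ref{sec:preparations} recalls the definition of the B-model. In Section \ref{sec:periods} we find the connection and the pairing in an explicit frame. In Section \ref{sec:mirror} we identify the opposite space and prove the theorem.

\medskip
\emph{Conventions.} We write $Z=Z^n$ and $w=W_0(\cdot,1)$. We put $N=n+1$ for odd $n$ and $N=n+2$ for even $n$. Everything involving the symbols $\sfp$, $t_{n+1}$ or $\beta$ is to be omitted when $n$ is odd.

\section{The mirror as a double cover}\label{sec:cover}

Put $x=z_1\cdots z_n-1$. Define regular functions on $Z$ by
\begin{gather*}
a_0=1,\qquad a_i=z_{i+1}\quad(1\leq i<n),\qquad a_n=z_1^2/x,\\
y_i=a_{i-1}a_i\quad(1\leq i\leq n),\qquad Y=y_1\cdots y_n,\qquad s=2z_1-a_1\cdots a_n.
\end{gather*}

\begin{proposition}\label{prop-cover}
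The functions $a_1,\dots,a_n,s$ identify $Z$ with the hypersurface $s^2=a_n(Y-4)$ in $\C^{n+1}$. In particular $\cO(Z)=\C[a]\oplus s\,\C[a]$. Moreover
\begin{equation*}
w=y_1+\dots+y_n,\qquad s\,\Omega=\pm\,da_1\cdots da_n.
\end{equation*}
\end{proposition}

\begin{proof}
Let $P=a_1\cdots a_{n-1}$, so that $x=Pz_1-1$ and $Y=P^2a_n$. On the hypersurface
\begin{equation}\label{eq-graph}
z_1^2=a_n(Pz_1-1)
\end{equation}
the function $Pz_1-1$ has no zero, since at a zero we would have $z_1=0$. Hence \eqref{eq-graph} is the graph of $a_n$ over $Z$. Completing the square in $z_1$ gives $s^2=a_n(Y-4)$. The formula for $w$ is immediate. Differentiating \eqref{eq-graph} gives $s\,dz_1=x\,da_n$ modulo $da_1,\dots,da_{n-1}$, which is the formula for $\Omega$.
\end{proof}

For even $n$ we have $a_1\cdots a_n=y_2y_4\cdots y_n$, so
\begin{equation}\label{eq-z1}
2z_1=s+y_2y_4\cdots y_n.
\end{equation}

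For $f,f'\in\cO(Z)[\hbar]$, write $f\equiv f'$ if $(f-f')\Omega$ lies in $(\hbar d+dw\wedge)\,\Omega^{n-1}(Z)[\hbar]$. Let $\partial_j=\partial/\partial a_j$. Then $\partial_jw=a_{j-1}+a_{j+1}$, where $a_{n+1}=0$. The vector fields $\theta_i=\sum_{j\geq i}(-1)^{j-i}a_j\partial_j$ satisfy $\theta_iy_j=\delta_{ij}y_j$.

\begin{lemma}\label{lem-parts}
For $f\in\C[a]$ and $1\leq i,j\leq n$,
\begin{align}
(y_i+\hbar\theta_i)f-(y_j+\hbar\theta_j)f&\equiv0,\label{eq-A}\\
(Y-4)(y_i+\hbar\theta_i)f+\hbar(Y-2)f&\equiv0,\label{eq-B}\\
(Y-4)(a_{j-1}+a_{j+1}+\hbar\partial_j)f+\hbar(Y/a_j)f&\equiv0\qquad\text{if }j<n,\label{eq-C}\\
s\,(f\partial_jw+\hbar\partial_jf)&\equiv0.\label{eq-D}
\end{align}
\end{lemma}

\begin{proof}
Let $v$ be a regular vector field on $Z$, with divergence $\dv v$ relative to $\Omega$. Applying $\hbar d+dw\wedge$ to $f\iota_v\Omega$ gives
\begin{equation*}
v(w)f+\hbar v(f)+\hbar f\dv v\equiv0.
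\end{equation*}
Let $b=a_n(Y-4)$. A polynomial vector field $v$ on $\C^n$ with $v(b)\in(b)$ lifts to $Z$ by $v(s)=s\,v(b)/(2b)$. Its divergence relative to $\Omega$ is its Euclidean divergence minus $v(b)/(2b)$.

Now $\theta_i$ has Euclidean divergence $\frac12(1+(-1)^{n-i})$, and $\theta_i(b)/b=(-1)^{n-i}+Y/(Y-4)$. Also $\partial_jY=2Y/a_j$ for $j<n$. So the fields $\theta_i-\theta_j$, $(Y-4)\theta_i$ and, for $j<n$, $(Y-4)\partial_j$ lift to $Z$. Their divergences are $0$, $Y-2$ and $Y/a_j$. This proves the first three relations. For \eqref{eq-D}, apply $\hbar d+dw\wedge$ to the pullback of $f\iota_{\partial_j}(da_1\cdots da_n)$.
\end{proof}

\section{The Milnor ring and the universal unfolding}\label{sec:critical}

\subsection{Critical points and small quantum cohomology}\label{sec:milnor}

Let $C\subset Z$ be the critical set of $w$. If $\Omega=\rho\,du_1\cdots du_n$ in local coordinates at $c\in C$, put $\Hess(c)=\rho(c)^{-2}\det(\partial_{u_i}\partial_{u_j}w)(c)$. This does not depend on the coordinates.

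\begin{lemma}\label{lem-crit}
The set $C$ consists of the following $N$ nondegenerate points:
\begin{enumerate}
\item[(i)] for each root of $\lambda^n=4$, one point with all $y_i=\lambda$, $s=0$ and $\Hess=2n$;
\item[(ii)] for even $n$, two points with all $y_i=0$, $s=\pm\sqrt{-4(-1)^{n/2}}$ and $\Hess=-4$;
\item[(iii)] for odd $n$, one point with all $y_i=0$ and $\Hess=-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cover is branched along the disjoint smooth divisors $\{Y=4\}$ and $\{a_n=0\}$. An unramified point is critical exactly when its image is critical for $w$ on $\C^n$. A ramified point is critical exactly when its image is critical for the restriction of $w$ to the branch divisor.

The divisor $\{Y=4\}$ is the torus $y_1\cdots y_n=4$. On it, $\sum y_i$ is critical where all the $y_i$ are equal. This gives the points (i). Since $Y=x+2+x^{-1}$, they have $x=1$. In the coordinates $\log x,\log y_1,\dots,\log y_{n-1}$ we have $\rho=\pm1$ and
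\begin{equation*}
w=y_1+\dots+y_{n-1}+\frac{x+2+x^{-1}}{y_1\cdots y_{n-1}}.
\end{equation*}
The Hessian matrix is the direct sum of $(\lambda/2)$ and $\lambda(1+\delta_{ij})_{i,j<n}$. Its determinant is $n\lambda^n/2=2n$.

Next consider $w_m=a_1+a_1a_2+\dots+a_{m-1}a_m$ on $\C^m$. Its critical equations are $a_{j-1}+a_{j+1}=0$ for $1\leq j\leq m$, with $a_0=1$ and $a_{m+1}=0$. For odd $m$ they have no solution. For even $m$ the only solution is $a_{2i}=(-1)^i$, $a_{2i-1}=0$, and the Hessian determinant is $(-1)^{m/2}$. We apply this to $w=w_n$ and to $w|_{a_n=0}=w_{n-1}$.

For even $n$ we get two unramified points, with $s^2=-4(-1)^{n/2}$ and $\Hess=s^2(-1)^{n/2}=-4$. For odd $n$ we get one ramified point, with $z_1=0$ and $x=-1$. In the coordinates $z_1,a_1,\dots,a_{n-1}$ we have $w=w_{n-1}+a_{n-1}z_1^2/x$ and $\rho=1/x$. So $\Hess=-2a_{n-1}(-1)^{(n-1)/2}=-2$.
\end{proof}

Let $A=H^*(Q^n;\C)$, with Poincar\'e pairing $g$ and small quantum product $\star$ at $q=1$. Let $\deg$ be the operator acting by $k$ on $H^{2k}$. Then $\mu=\deg-\frac n2$ is skew for $g$. Let $\sfh$ be the hyperplane class, and $\sfp\in H^n$ a primitive class with $g(\sfp,\sfp)=2$. The classes $1,\sfh,\dots,\sfh^n,\sfp$ form a basis of $A$, and by \cite{Bea95}
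\begin{equation}\label{eq-QH}
\begin{gathered}
\sfh^{\star k}=\sfh^k\quad(k<n),\qquad \sfh^{\star n}=\sfh^n+2,\\
\sfh^{\star(n+1)}=4\sfh,\qquad \sfh\star\sfp=0,\qquad \sfp\star\sfp=\sfh^{\star n}-4.
\end{gathered}
\end{equation}
For $n=2$ these formulas follow from $Q^2=\mathbb{P}^1\times\mathbb{P}^1$. Define a linear map $\phi:A\to\cO(Z)$ by
\begin{equation*}
\phi(\sfh^{\star k})=y_1\cdots y_k\quad(0\leq k\leq n),\qquad \phi(\sfp)=(\sqrt{-1})^{n/2}s.
\end{equation*}

\begin{corollary}\label{cor-milnor}
The map $\gamma\mapsto\phi(\gamma)|_C$ is an isomorphism from $(A,\star)$ to the algebra of functions on $C$, and
\begin{equation*}
g(\gamma,\gamma')=\sum_{c\in C}\frac{\phi(\gamma)(c)\,\phi(\gamma')(c)}{\Hess(c)}.
\end{equation*}
In particular $(A,\star)$ is semisimple.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-crit}, all the $y_i$ agree on $C$, and $y_1$ and $\phi(\sfp)$ satisfy there the relations in the second line of \eqref{eq-QH}. So the map is an algebra homomorphism. These two functions separate the $N$ points of $C$, so the map is onto, hence bijective.

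It now suffices to check the formula for $\gamma'=1$. For $\gamma=\sfh^{\star k}$ with $0\leq k\leq n$, the sum is $\frac1{2n}\sum_{\lambda^n=4}\lambda^k-\frac12\delta_{k,0}=2\delta_{k,n}$. For $\gamma=\sfp$ it is $0$. These are the values of $\int_{Q^n}\gamma$.
\end{proof}

For $f\in\cO(Z)$, let $\bar f\in A$ be the class with $\phi(\bar f)=f$ on $C$. For example $\bar y_i=\sfh$ and $\bar w=n\sfh$.

\subsection{The unfolding and the Euler field}\label{sec:unfolding}

Put $q=e^{t_1}$, so that $W_0=w+(e^{t_1}-1)y_n$. The unfolding and the Euler field of \cite{Hu22} are
\begin{gather*}
W=t_0+W_0+\sum_{i=2}^nt_iW_0^i-2e^{t_1}t_n+t_{n+1}e^{t_1}z_1,\\
E=n\partial_{t_1}+\sum_{i=0}^n(1-i)t_i\partial_{t_i}+\Big(1-\frac n2\Big)t_{n+1}\partial_{t_{n+1}}.
\end{gather*}
Let $\mathcal{M}$ be the formal neighborhood of $t=0$ in $\C^N$. We use only two properties of $W$.

\begin{lemma}\label{lem-unfolding}
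\begin{enumerate}
\item[(i)] The map $\kappa:T_0\mathcal{M}\to A$, $X\mapsto\overline{X(W)}$, is an isomorphism.
\item[(ii)] There is a vector field $v$ on $Z$ with $\dv v=0$ and $(E+v)W=W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The images of the $\partial_{t_i}$ are $1$, $\sfh$, the classes $n^i\sfh^{\star i}-2\delta_{i,n}$ for $2\leq i\leq n$, and $\bar z_1$. By \eqref{eq-z1} they form a basis. For (ii) take $v=-\lfloor n/2\rfloor z_1\partial_{z_1}+\sum_{2i\leq n}z_{2i}\partial_{z_{2i}}$. Its weights sum to zero, so it preserves $x$ and $\Omega$. Each term of $W_0$, and then each term of $W$, has weight one for $E+v$.
\end{proof}

\section{Preparations for the B-model}\label{sec:preparations}

\subsection{Oscillatory integrals}

The groups $R_\hbar=H_n(Z,\operatorname{Re}(w/\hbar)\ll0;\C)$ form a local system on $\C^\times$. Let $\cR^\vee$ be the dual flat bundle, and let $D=\nabla^{\mathrm{GM}}_{\hbar\partial_\hbar}$. A function $f\in\cO(Z)[\hbar]$ defines the section $[f]:\Xi\mapsto\int_\Xi e^{w/\hbar}f\Omega$ of $\cR^\vee$. We have
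\begin{equation}\label{eq-GM}
D[f]=[\hbar\partial_\hbar f-\hbar^{-1}wf],
\end{equation}
and $[f]=0$ if $f\equiv0$. The following standard facts hold for any regular function with nondegenerate critical points on a smooth affine variety.

\smallskip
\emph{Duality.} For each $\hbar\neq0$, integration is a perfect pairing between $R_\hbar$ and $\Omega^n(Z)/(\hbar d+dw\wedge)\Omega^{n-1}(Z)$. See \cite[\S2.2]{HR08}, and \cite{MH17} for the description of rapid decay homology as relative homology.

\smallskip
\emph{Thimbles} \cite{Pha85}. The map $w$ is a locally trivial fibration outside a finite set $S\supset w(C)$ \cite{Ver76}. Fix $\zeta\in\C^\times$ such that no two distinct points of $S$ differ by a real multiple of $\zeta$. At $c\in C$ take coordinates with $w=w(c)+\frac12\sum u_j^2$. Write $\Omega=\rho_c\,du_1\cdots du_n$ at $c$, so that $\rho_c^2=1/\Hess(c)$. Small discs in $\sqrt{-1}\sqrt\zeta\,\R^n$ and $\sqrt\zeta\,\R^n$ extend, by transport of their boundary spheres, to thimbles $\Delta_c^+$ and $\Delta_c^-$. The thimble $\Delta_c^\pm$ lies over the ray $w(c)\mp\zeta\R_{\geq0}$, and defines a class in $R_{\pm\hbar}$ when $\operatorname{Re}(\zeta/\hbar)>0$. With the orientations of $\R^n$, the intersection numbers are $\Delta_c^+\cdot\Delta_{c'}^-=(-1)^{n(n+1)/2}\delta_{c,c'}$.

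\smallskip
\emph{Stationary phase} (\cite{Pha85}, \cite[Prop.~2.35]{Gro11}). Put $\nu_-=(2\pi\hbar)^{n/2}$ and $\nu_+=(\sqrt{-1})^n\nu_-$. For $f\in\cO(Z)$, as $\hbar\to0$ along any ray in the half-plane $\operatorname{Re}(\zeta/\hbar)>0$,
\begin{equation}\label{eq-stationary}
\nu_\pm^{-1}\int_{\Delta_c^\pm}e^{\pm w/\hbar}f\Omega=e^{\pm w(c)/\hbar}\big(\rho_cf(c)+O(\hbar)\big).
\end{equation}
If $w$ is replaced by $W$ and the integrand is expanded in $t$, the left side has, coefficient by coefficient, an asymptotic expansion in $e^{\pm W_c(t)/\hbar}\C[[\hbar,t]]$. Here $W_c(t)$ is the critical value of $W$ near $c$. Properness of $w$ is not needed: the integrals are Laplace transforms of periods of compact vanishing cycles, and such periods have moderate growth.

\smallskip
The B-model pairing $(\sigma,\sigma')$ of two sections of $\cR^\vee$ is the dual intersection pairing of $\sigma(-\hbar)$ and $\sigma'(\hbar)$, multiplied by $(-1)^{n(n+1)/2}(2\pi\sqrt{-1}\hbar)^{-n}$. Thus, if the thimbles are bases of $R_{\pm\hbar}$,
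\begin{equation}\label{eq-pairing}
(\sigma,\sigma')=\frac1{\nu_-\nu_+}\sum_{c\in C}\langle\sigma(-\hbar),\Delta_c^-\rangle\,\langle\sigma'(\hbar),\Delta_c^+\rangle.
\end{equation}

\subsection{Barannikov's construction}

Let $\C\{\hbar\}$ and $\C\{\hbar,\hbar^{-1}\}$ be the rings of germs of holomorphic functions on a disc and on a punctured disc around $0$. Let $\cH$ be the $\C\{\hbar,\hbar^{-1}\}$-module of germs of sections of $\cR^\vee$. Parallel transport to $t=0$ turns the integral of $e^{W/\hbar}f\Omega$ into the series
\begin{equation*}
[f]_W=[e^{(W-w)/\hbar}f]\in\cH[[t]].
\end{equation*}
Let $\cE\subset\cH[[t]]$ consist of all $[f]_W$ with $f\in(\cO(Z)\otimes\C\{\hbar\})[[t]]$. Let $\cE_0\subset\cH$ be its value at $t=0$.

\begin{construction}[{\cite{Bar00}, \cite[Chap.~2]{Gro11}}]\label{cons}
Let $\cH_-\subset\cH$ be an $\cO(\mathbb{P}^1\setminus\{0\})$-submodule, and let $\Omega_0\in\hbar\cH_-$. Assume the following.
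\begin{enumerate}
\item[(a)] $\cE$ is a free $\C\{\hbar\}[[t]]$-module of finite rank, stable under the $\hbar\partial_{t_i}$ and under the grading operator $D+E-1$. The pairing on $\cE$ is regular at $\hbar=0$ and nondegenerate modulo $\hbar$.
\item[(b)] $\cH=\cE_0\oplus\cH_-$. The space $\cH_-$ is stable under $D$ and isotropic for $\operatorname{Res}_{\hbar=0}(\cdot,\cdot)\,d\hbar$. The class of $\Omega_0$ in $\hbar\cH_-/\cH_-$ is an eigenvector of $D$.
\item[(c)] For the unique element $J$ of $\cE\cap(\Omega_0+\cH_-[[t]])$, the map $X\mapsto\hbar X(J)$ from vector fields on $\mathcal{M}$ to $\cE/\hbar\cE$ is an isomorphism.
\end{enumerate}
Then $\mathcal{M}$ is a formal Frobenius manifold with flat unit and Euler field $E$. Its flat coordinate $\tau$ is the class of $\hbar(J-\Omega_0)$ in $(\hbar\cH_-/\cH_-)[[t]]$. Its metric is the value at $\hbar=\infty$ of the pairing on $\hbar\cH_-$. Its product is defined by requiring that $\hbar(X\circ X')$ act on $\cE/\hbar\cE$ as the composite of $\hbar X$ and $\hbar X'$.
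\end{construction}

\section{The Gauss-Manin connection and the periods}\label{sec:periods}

\subsection{The twisted de Rham cohomology}

\begin{proposition}\label{prop-span}
Every element of $\cO(Z)[\hbar]$ is congruent to an element of $\phi(A)[\hbar]$.
\end{proposition}

\begin{proof}
All linear combinations below have coefficients in $\C[\hbar]$.

First consider $s\,\C[a]$. For even $n$ the quadratic part of $w$ is nondegenerate, so the $\partial_jw$ are affine coordinates on $\C^n$. Then \eqref{eq-D} lowers degrees until only a multiple of $s$ remains. For odd $n$ the field $v=\partial_1-\partial_3+\dots\pm\partial_n$ satisfies $v(w)=1$. Then \eqref{eq-D} gives $sf\equiv-\hbar s\,v(f)$, and so $sf\equiv0$ by iteration.

Next we reduce $\C[a]$ to $\C[y]$. Let $B_j=\C[a_1,\dots,a_j,y_{j+1},\dots,y_n]$, so that $B_n=\C[a]$ and $B_1=\C[y]$. Fix $1\leq j<n$. In the polynomial ring $B_{j+1}$ give $a_j$ weight $-2$, give $a_{j+1}$ weight $3$, and give the other generators weight $0$. Then $Y=a_1^2\cdots a_j^2a_{j+1}y_{j+2}\cdots y_n$ has weight $-1$, and $\partial_j$ preserves $B_{j+1}$ and raises weights by $2$. For a monomial $f\in B_{j+1}$ of weight $k$, relation \eqref{eq-C} reads
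\begin{equation*}
4a_{j+1}f\equiv Ya_{j+1}f+(Y-4)(a_{j-1}f+\hbar\partial_jf)+\hbar(Y/a_j)f.
\end{equation*}
The left side has weight $k+3$, and each term on the right has weight at most $k+2$. Every monomial of positive weight is divisible by $a_{j+1}$. So every element of $B_{j+1}$ is congruent to a combination of monomials of weight $\leq0$. In such a monomial the exponent of $a_{j+1}$ is at most that of $a_j$, so the monomial lies in $B_j$. Descending on $j$, we reach $\C[y]$.

Finally, by \eqref{eq-A}, any two monomials in $y$ of the same degree $d$ are congruent up to terms of lower degree. If $d\leq n$, one of them is $\phi(\sfh^{\star d})$. If $d>n$, one of them is $Yy_1^{d-n}$, which is congruent to terms of lower degree by \eqref{eq-B}. Induction on $d$ finishes the proof.
\end{proof}

\subsection{The connection}

\begin{proposition}\label{prop-connection}
For $\gamma\in A$ we have $D[\phi(\gamma)]=[\phi(\deg\gamma)]-n\hbar^{-1}[\phi(\sfh\star\gamma)]$.
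\end{proposition}

\begin{proof}
By \eqref{eq-GM} it suffices to show that $w\,\phi(\gamma)\equiv n\,\phi(\sfh\star\gamma)-\hbar\,\phi(\deg\gamma)$.

Let $\gamma=\sfh^k$ with $k<n$, and let $f=y_1\cdots y_k$. Relation \eqref{eq-A} with $j=k+1$ gives $y_if\equiv y_{k+1}f-\hbar\theta_if$. Summing over $i$ gives $wf\equiv n\,y_1\cdots y_{k+1}-k\hbar f$.

Let $\gamma=\sfh^n$. Then $\phi(\gamma)=Y-2$ and $\sfh\star\gamma=2\sfh$. Relations \eqref{eq-B} and \eqref{eq-A} with $f=1$ give $y_i(Y-2)\equiv2y_1-\hbar(Y-2)$. Again we sum over $i$.

Let $\gamma=\sfp$. Since $n$ is even, $w=\sum_{j\text{ odd}}a_j\partial_jw$. Relation \eqref{eq-D} with $f=a_j$ gives $ws\equiv-\frac n2\hbar s$.
\end{proof}

\subsection{Pairings}

\begin{proposition}\label{prop-pairing}
The map $\gamma\mapsto[\phi(\gamma)]$ trivializes $\cR^\vee$ over $\C^\times$. The thimbles $\Delta_c^\pm$ are bases of $R_{\pm\hbar}$, and $([\phi(\gamma)],[\phi(\gamma')])=g(\gamma,\gamma')$.
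\end{proposition}

\begin{proof}
On the half-plane $\operatorname{Re}(\zeta/\hbar)>0$ define $I_c^\pm(\hbar)\in A$ by
\begin{equation*}
g(I_c^\pm,\gamma)=\nu_\pm^{-1}\int_{\Delta_c^\pm}e^{\pm w/\hbar}\phi(\gamma)\,\Omega\qquad(\gamma\in A).
\end{equation*}
Recall that $\mu$ is skew and $\sfh\star$ is self-adjoint. Proposition \ref{prop-connection} gives $\hbar\partial_\hbar I_c^\pm=-\mu I_c^\pm\mp n\hbar^{-1}\sfh\star I_c^\pm$. Hence $g(I_c^-,I_{c'}^+)$ is constant in $\hbar$.

Let $e_c\in A$ be the idempotent supported at $c$. By Corollary \ref{cor-milnor} the vectors $e_c/\rho_c$ are orthonormal, and \eqref{eq-stationary} says that $I_c^\pm=e^{\pm w(c)/\hbar}(e_c/\rho_c+O(\hbar))$. So
\begin{equation*}
g(I_c^-,I_{c'}^+)=e^{(w(c')-w(c))/\hbar}\big(\delta_{c,c'}+O(\hbar)\big).
\end{equation*}
By the choice of $\zeta$, the open half-plane contains a ray on which the exponent has real part zero. Letting $\hbar\to0$ along this ray gives $g(I_c^-,I_{c'}^+)=\delta_{c,c'}$.

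Thus $(I_c^-)$ and $(I_c^+)$ are dual bases of $A$. In particular each family of $N$ thimbles is linearly independent. On the other hand, by duality and Proposition \ref{prop-span}, the sections $[\phi(\gamma)]$ span every fiber of $\cR^\vee$. So the rank is $N$, and the first two claims follow. Now \eqref{eq-pairing} gives
\begin{equation*}
([\phi(\gamma)],[\phi(\gamma')])=\sum_cg(I_c^-,\gamma)\,g(I_c^+,\gamma')=g(\gamma,\gamma')
\end{equation*}
on the half-plane, and hence on $\C^\times$.
\end{proof}

From now on we identify $\gamma$ with $[\phi(\gamma)]$. The three propositions give
\begin{equation}\label{eq-frame}
\begin{gathered}
\cH=A\otimes\C\{\hbar,\hbar^{-1}\},\qquad \cE_0=A\otimes\C\{\hbar\},\\
D=\hbar\partial_\hbar+\deg-n\hbar^{-1}\sfh\star{},\qquad (\sigma,\sigma')=g(\sigma(-\hbar),\sigma'(\hbar)).
\end{gathered}
\end{equation}
Congruent functions agree on $C$ when $\hbar=0$. So for $f\in\cO(Z)$, the class of $[f]$ in $\cE_0/\hbar\cE_0=A$ is $\bar f$.

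\section{Mirror symmetry for the Frobenius manifolds}\label{sec:mirror}

\subsection{The opposite space and the Frobenius structure}\label{sec:opposite}

In \cite{Hu22} the opposite space is defined through a normalized basis of periods. We show that this basis exists, and that the resulting space is the obvious one in the frame \eqref{eq-frame}.

Put $\vartheta=-D/n$. Proposition \ref{prop-connection} gives
\begin{equation}\label{eq-PF}
\hbar^k\vartheta^k[1]=[y_1\cdots y_k]\quad(0\leq k\leq n),\qquad
\vartheta^{n+1}[1]=2\hbar^{-n}(2\vartheta+1)[1],
\end{equation}
and $D[s]=\frac n2[s]$ for even $n$. Let $\alpha^{n+1}=0$, and put
\begin{equation*}
\xi=\hbar^{-n\alpha}\sum_{d\geq0}c_d(\alpha)\hbar^{-nd},\qquad
c_d(\alpha)=\prod_{m=1}^d\frac{4(\alpha+m)-2}{(\alpha+m)^{n+1}}.
\end{equation*}
The coefficients of $1,\alpha,\dots,\alpha^n$ in $\xi$ solve the differential equation in \eqref{eq-PF}, as one sees by substitution. They are independent, since their leading terms are $(-n\log\hbar)^k/k!$.

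The sections $\vartheta^k[1]$ for $0\leq k\leq n$, together with $[s]$ for even $n$, form a frame of $\cR^\vee$. So taking the periods of $[1]$, and of $[s]$ for even $n$, maps the local sections of $R$ isomorphically onto the $N$-dimensional space of solutions of these equations. Hence $R$ has a unique local basis whose dual basis, written $\alpha^0,\dots,\alpha^n,\beta$, satisfies
\begin{equation*}
[1]=\xi,\qquad [s]=2\hbar^{n/2}\beta.
\end{equation*}
By \eqref{eq-A} we have $y_2y_4\cdots y_n\equiv y_1\cdots y_{n/2}$. So by \eqref{eq-z1} the second condition is equivalent to $[z_1]=\frac12\hbar^{n/2}\vartheta^{n/2}\xi+\hbar^{n/2}\beta$. This is the normalization of \cite[\S5.3]{Hu22}.

As in \cite[\S6.1]{Hu22}, let $\Omega_0=[1]$, and let $\hbar\cH_-$ be the $\cO(\mathbb{P}^1\setminus\{0\})$-module generated by
\begin{equation*}
\epsilon_k=(\hbar\alpha)^k\hbar^{-n\alpha}\quad(0\leq k\leq n),\qquad \hbar^{n/2}\beta.
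\end{equation*}
By definition, $\mathrm{FM}_B(Z^n,W_0)$ is the result of Construction \ref{cons} for these data.

\begin{lemma}\label{lem-opposite}
In the frame \eqref{eq-frame}, $\hbar\cH_-=A\otimes\cO(\mathbb{P}^1\setminus\{0\})$.
\end{lemma}

\begin{proof}
The section $\sfp$ is a nonzero constant multiple of $\hbar^{n/2}\beta$. For $0\leq k\leq n$, \eqref{eq-PF} gives
\begin{equation*}
\sfh^{\star k}=\epsilon_k+\hbar^{-n\alpha}\sum_{d\geq1}(\alpha+d)^kc_d(\alpha)\hbar^{k-nd}.
\end{equation*}
The $d$-th term is a combination of the $\hbar^{k-nd-j}\epsilon_j$. The exponent $k-nd-j$ is negative, except that it is zero for $(k,d,j)=(n,1,0)$. So the transition matrix between the two frames is holomorphic on $\mathbb{P}^1\setminus\{0\}$ and unipotent at $\infty$. It is invertible on $\C^\times$ because both are frames there. Hence they generate the same module.
\end{proof}

\begin{proposition}\label{prop-Bmodel}
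The hypotheses of Construction \ref{cons} hold. In the flat coordinate $\tau\in A$, the manifold $\mathrm{FM}_B(Z^n,W_0)$ has metric $g$, product $\star$ at the origin, and Euler field $n\sfh+(1-\deg)\tau$.
\end{proposition}

\begin{proof}
(a) If $f\Omega=(\hbar d+dW\wedge)\eta$, then $[f]_W=0$. Since $W=w$ at $t=0$, Proposition \ref{prop-span}, applied order by order in $t$, shows that the $[\phi(\gamma)]_W$ generate $\cE$. For $\gamma$ in a basis of $A$ they are independent at $t=0$, so they form a basis of $\cE$. For a vector field $X$ on $\mathcal{M}$, and for $v$ as in Lemma \ref{lem-unfolding}(ii),
\begin{align}
\hbar X[f]_W&=[X(W)f+\hbar X(f)]_W,\label{eq-Higgs}\\
(D+E)[f]_W&=[(\hbar\partial_\hbar+E)f-\hbar^{-1}v(W)f]_W=[(\hbar\partial_\hbar+E+v)f]_W.\nonumber
\end{align}
This proves stability.

By Propositions \ref{prop-span} and \ref{prop-pairing}, each Taylor coefficient in $t$ of $([\phi(\gamma)]_W,[\phi(\gamma')]_W)$ is a Laurent polynomial in $\hbar$. Apply stationary phase with parameters to \eqref{eq-pairing}. The factors $e^{\pm W_c(t)/\hbar}$ cancel, so no negative power of $\hbar$ occurs. The pairing is nondegenerate because it equals $g$ at $t=0$.

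(b) This is immediate from \eqref{eq-frame} and Lemma \ref{lem-opposite}. Note that $D\Omega_0=-n\hbar^{-1}\sfh\in\cH_-$.

(c) By \eqref{eq-Higgs}, a vector $X\in T_0\mathcal{M}$ acts through $\hbar X$ on $\cE_0/\hbar\cE_0=A$ as $\kappa(X)\star{}$. Since $J|_{t=0}=1$, the map in (c) is $\kappa$ at the origin. It is an isomorphism by Lemma \ref{lem-unfolding}(i).

Now $J=1+\hbar^{-1}\tau+O(\hbar^{-2})$, and the metric on $\hbar\cH_-/\cH_-=A$ is $g$. At $t=0$ the element $\hbar X(J)$ lies in $\cE_0\cap\hbar\cH_-=A$. It therefore equals both $X(\tau)$ and $\kappa(X)$. So $d\tau=\kappa$ at the origin, and the product there is $\star$. Finally $(D+E)J$ lies in $\cE\cap\cH_-[[t]]=0$. Its coefficient of $\hbar^{-1}$ is $E(\tau)-\tau+\deg\tau-n\sfh$, which gives the Euler field.
\end{proof}

\subsection{Reconstruction}

\begin{proposition}\label{prop-reconstruction}
Let $(A,\star,g)$ be a semisimple Frobenius algebra over $\C$, with linear coordinate $\tau\in A$. Let $E=E(0)+(r-\mu)\tau$, where $r\in\C$ and $\mu$ is skew for $g$. There is at most one formal Frobenius structure on $(A,0)$ with constant metric $g$, flat unit, Euler field $E$, and product $\star$ at the origin.
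\end{proposition}

\begin{proof}
Let $F$ be the potential of such a structure, with no terms of degree $\leq2$. Define a series $K$ with values in $\operatorname{End}(A)$ by $g(KX,X')=\partial_X\partial_{X'}F$. Then $\partial_XK$ is the operator $X\circ{}$. Let $K=K_1+K_2+\cdots$ be its decomposition by degree in $\tau$. We have $K_1=\tau\star{}$, and the unit axiom gives $K_k(1)=0$ for $k\geq2$.

Let $U=E\circ{}$. The Euler axiom $\mathcal{L}_E(\circ)=\circ$ says that $\partial_XU=\partial_XK+[\partial_XK,\mu]$. So $U=U_0+K+[K,\mu]$, where $U_0=E(0)\star{}$. Multiplication by the radial vector field is $\sum kK_k$, and it commutes with $U$. In degree $m$ this reads
\begin{equation}\label{eq-commutator}
m[K_m,U_0]+\sum_{\substack{i+j=m\\ i,j\geq1}}i\,\big[K_i,\,K_j+[K_j,\mu]\big]=0.
\end{equation}

In the basis of primitive idempotents of $A$, both $U_0$ and $K_1$ are diagonal. The diagonal entries of $K_1$ are distinct linear forms in $\tau$. Let $\pi(M)$ be the block diagonal part of a matrix $M$ with respect to the eigenspaces of $U_0$. Then $\pi[M,U_0]=0$, and $\pi[B,M]=[B,\pi(M)]$ whenever $B$ commutes with $U_0$.

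Applying $\pi$ to \eqref{eq-commutator} with $m=2$ gives $[K_1,[K_1,\pi(\mu)]]=0$. So $\pi(\mu)$ is diagonal. The diagonal entries of $\mu$ vanish, because $\mu$ is skew and the idempotents are an orthogonal basis. Hence $\pi(\mu)=0$.

Let $K'$ come from a second structure. Suppose that $K'_j=K_j$ for all $j<k$, where $k\geq2$, and put $\Lambda=K_k-K_k'$. Subtracting the two equations \eqref{eq-commutator} for $m=k$ gives $[\Lambda,U_0]=0$. Subtracting those for $m=k+1$ gives
\begin{equation*}
(k+1)[K_{k+1}-K_{k+1}',U_0]+k\big[\Lambda,K_1+[K_1,\mu]\big]+\big[K_1,\Lambda+[\Lambda,\mu]\big]=0.
\end{equation*}
Applying $\pi$ leaves $(k-1)[\Lambda,K_1]=0$. So $\Lambda$ is diagonal. It also kills $1$, which is the sum of the idempotents. Thus $\Lambda=0$, and $K=K'$ by induction.
\end{proof}

\begin{theorem}\label{thm-main}
For every $n\geq2$, the flat coordinate $\tau$ is an isomorphism of formal Frobenius manifolds $\mathrm{FM}_B(Z^n,W_0)\cong\mathrm{FM}_A(Q^n)$, which preserves the units and the Euler fields. In particular the B-model potential equals the genus 0 Gromov-Witten potential of $Q^n$, up to terms of degree $\leq2$.
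\end{theorem}

\begin{proof}
The A-model is a formal Frobenius structure on $(A,0)$ with metric $g$, flat unit, and product $\star$ at the origin. Its Euler field is $c_1(Q^n)+(1-\deg)\tau=n\sfh+(1-\frac n2-\mu)\tau$. By Proposition \ref{prop-Bmodel} the B-model has the same data. The algebra $(A,\star)$ is semisimple by Corollary \ref{cor-milnor}. So the two structures coincide by Proposition \ref{prop-reconstruction}.
\end{proof}

\end{document}
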